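# Radiation dynamics in fast soliton collisions in the presence of cubic loss and cross-phase modulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the radiation emitted in a fast collision between two nonlinear Schrödinger (NLS) solitons that interact through cubic loss, with coefficient $\epsilon_3$, and through Kerr nonlinearity of arbitrary strength $g$. The existing theory of this problem is complete only in order $\epsilon_3/\beta$, where $\beta$ is the frequency difference. We obtain the radiation spectrum in closed form through the fourth combined order in $\epsilon_3$ and $1/\beta$. We prove that the error is $O[\beta^{-3}(\epsilon_3+1/\beta)^2]$ up to distances of order $\beta$. The Kerr-induced radiation, which was previously identified in simulations, has an amplitude proportional to $g(g-2)/\beta^3$. For $g=4$, neglecting the distortion of the second soliton reverses the sign of this amplitude and leaves its magnitude unchanged. We also obtain the outgoing field through the third combined order for arbitrary pulse shapes, with cubic loss acting on single-pulse propagation as well.

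## I. INTRODUCTION

The cubic nonlinear Schrödinger (NLS) equation governs wave packets in which second-order dispersion competes with Kerr nonlinearity. The equation is integrable, and its solitons emerge from collisions with only phase and position shifts [1,2]. This makes solitons attractive as carriers of information in optical waveguides [3].

In multisequence transmission, each soliton meets many solitons from other frequency channels. The frequency difference $\beta$ in these collisions usually far exceeds the spectral width of the pulses. Any process that breaks integrability can cause each collision to emit some radiation. Because the radiation accumulates, its spectrum and its dependence on $\beta$ are of practical interest.

A perturbation technique for fast collisions was introduced in Refs. [4,5] for conservative perturbations. In Ref. [6] it was applied to the shifts in soliton parameters caused by cubic loss. Peleg and Chakraborty [7] then calculated the radiation in a coupled-NLS model with weak cubic loss. They found the spectrum in order $\epsilon_3/\beta$, where $\epsilon_3$ is the loss coefficient, and corrected it for propagation of radiation during the collision. Their simulations showed additional radiation at intermediate $\beta$. They attributed it to Kerr-induced interpulse interaction (cross-phase modulation) but did not calculate it. Later works treated collisions in higher dimensions [8,9] and energy dynamics in many collisions [10].

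For lossless coupled-NLS models, emission has been studied near the two integrable limits, weak coupling and the Manakov system [11–13], and by simulations [14]. Reference [13] also found that, for arbitrary coupling, the part of one soliton captured by the other in a fast collision is exponentially small. The rigorous analysis of fast NLS collisions in Ref. [15] gives upper bounds on the change in shape, over distances of order $\ln\beta$. To our knowledge, the emitted spectrum for general Kerr coupling, and its interplay with loss, have not been obtained.

In the current paper, we calculate this spectrum and bound the error. We expand the solution in $1/\beta$ alone, so the Kerr coupling $g$ need not be close to an integrable value. The main result, Eq. (21), contains all terms of orders $\epsilon_3/\beta$, $\epsilon_3/\beta^2$, $1/\beta^3$, $\epsilon_3^2/\beta^2$, $\epsilon_3/\beta^3$, and $1/\beta^4$. It explains the additional radiation seen in Ref. [7]. It also shows that distortion of the second soliton, which that work found unimportant, contributes at the first order beyond $\epsilon_3/\beta$.

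Two ideas in the analysis come from other problems. Holmer, Marzuola, and Zworski [16] divided a fast scattering event into three stages and described the last stage by NLS scattering data. Martel and Merle [17] detected inelasticity by constructing a high-order approximate solution.

Section II contains the calculation. Section III compares it with known formulas and with the published simulations, and Sec. IV gives our conclusions. Appendix A collects properties of the scattering data, and Appendix B contains the proofs of the error bounds.

## II. PERTURBATIVE CALCULATION OF THE EMITTED RADIATION

### A. Propagation equation and perturbation approach

We consider the coupled-NLS model

$$
i\partial_z\psi_j+\partial_t^2\psi_j+2|\psi_j|^2\psi_j+g|\psi_{3-j}|^2\psi_j=-2i\epsilon_3|\psi_{3-j}|^2\psi_j-i\epsilon_s|\psi_j|^2\psi_j, \tag{1}
$$

where $j=1,2$, $z$ is distance, $t$ is time, and $g$ is real. The coefficients $\epsilon_3\ge0$ and $\epsilon_s\ge0$ describe interpulse and single-pulse cubic loss. The model of Ref. [7] has $g=4$ and $\epsilon_s=0$. The Manakov system has $g=2$ and no loss.

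We take the carrier frequencies as $0$ and $\beta>0$, place the collision at $z=t=0$, and define

$$
\delta=\frac1{2\beta},\quad \lambda=4\epsilon_3,\quad \kappa=ig-\frac\lambda2,\quad \gamma=2+i\epsilon_s,\quad \nu=2g(2-g). \tag{2}
$$

Let $x=t$, $y=t+z/\delta$, $\psi_1=u_1(x,z)$, and $\psi_2=u_2(y,z)e^{-i\beta t-i\beta^2z}$. Equation (1) becomes

$$
\partial_zu_j=\mathcal N(u_j)+\kappa W_j,\qquad \mathcal N(u)=iu''+i\gamma|u|^2u, \tag{3}
$$

with $W_1=|u_2(x+z/\delta,z)|^2u_1$ and $W_2=|u_1(y-z/\delta,z)|^2u_2$.

Fix $Z\ge1$. The incoming pulses $u_j^-$ are $\beta$-independent Schwartz solutions of the single-pulse equation $\partial_zu=\mathcal N(u)$ on $|z|\le Z$. We impose $u_j=u_j^-$ at $z=-z_0$, where $\delta^{1/2}\le z_0\le Z$. The initial separation is therefore at least $(2\beta)^{1/2}$.

Errors in the field are measured in the norms
$$\|u\|_{(k)}=\sum_{a+d\le k}\|x^a\partial_x^du\|_{L^2},\qquad k\ge1.$$
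All estimates hold for sufficiently large $\beta$. They are uniform in $z_0$ and in bounded ranges of $g$, $\epsilon_3$, and $\epsilon_s$.

The calculation rests on the following statement, which is proved in Appendix B.

*There are Schwartz functions $u_{jn}^+$, independent of $\beta$ and polynomial in $g$, $\epsilon_3$, and $\epsilon_s$, with the following property. For any $N$ and $k$, the solution $u_j^+$ of the single-pulse equation with*

$$
u_j^+(\cdot,0)=\sum_{n=0}^N\delta^nu_{jn}^+ \tag{4}
$$

*satisfies*

$$
\|u_j(\cdot,z)-u_j^+(\cdot,z)\|_{(k)}\le C\delta^{N+1}\qquad\text{for }\ \delta^{1/2}\le z\le Z. \tag{5}
$$

The proof also gives a rule for finding $u_{jn}^+$. One expands Eq. (3) in powers of $\delta$ at fixed $\tau=z/\delta=y-x$. Each coefficient approaches a polynomial in $\tau$ as $\tau\to+\infty$, and $u_{jn}^+$ is the value of that polynomial at $\tau=0$.

To apply the rule, we write $u_1=u_1^-e^{F}$ and $u_2=u_2^-e^{G}$, and use $x$ and $y$ as independent variables. With $D=\partial_x+\partial_y$, we obtain

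$$
\begin{aligned}
\partial_yF&=i\delta\left[D^2F+(DF)^2-2pDF+\gamma\rho\,(e^{2\mathrm{Re}F}-1)\right]+\delta\kappa r\,e^{2\mathrm{Re}G},\\
-\partial_xG&=i\delta\left[D^2G+(DG)^2-2qDG+\gamma r\,(e^{2\mathrm{Re}G}-1)\right]+\delta\kappa\rho\,e^{2\mathrm{Re}F}.
\end{aligned} \tag{6}
$$

Here $\rho=|u_1^-|^2$, $r=|u_2^-|^2$, $p=-\partial_xu_1^-/u_1^-$, and $q=-\partial_yu_2^-/u_2^-$ are evaluated at $z=\delta(y-x)$.

We expand $F=\sum_{n\ge1}\delta^nF_n$ and $G=\sum_{n\ge1}\delta^nG_n$, with $F_n\to0$ as $y\to-\infty$ and $G_n\to0$ as $x\to+\infty$. Let $\langle f\rangle$ denote the polynomial approached by $\int_{-\infty}^yf\,dy'$ as $y\to+\infty$, evaluated at $y=x$. Taking polynomial parts commutes with products. Therefore, as power series in $\delta$,

$$
u_1^+(x,0)=u_1^-(x,0)\exp\Big(\sum_n\delta^nF_n^+\Big),\qquad F_n^+=\langle\partial_yF_n\rangle . \tag{7}
$$

### B. The outgoing field in a two-soliton collision

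In this subsection and the next, $\epsilon_s=0$ and

$$u_1^-=Q(x)e^{iz},\qquad u_2^-=\eta Q(\eta y)e^{i\eta^2z},\qquad Q=\operatorname{sech}.$$

The unit amplitude of soliton 1 is a choice of scale, and $\eta>0$ is fixed. The results for soliton 2 follow by symmetry.

We now have $p=\tanh x$, $\rho=p'=1-p^2$, and $r'=-2qr$. We define

$$
\mu=\int_x^\infty\!\rho=1-p,\qquad m=\int_{-\infty}^y\!r,\qquad m_1=\int_{-\infty}^y\!m,\qquad m_2=\int_{-\infty}^y\!r^2 .
$$

The first two orders of Eq. (6) give

$$
\begin{aligned}
F_1&=\kappa m, & F_2&=i\kappa r-2i\kappa pm-2i\lambda\rho m_1-\kappa\lambda\mu m,\\
G_1&=\kappa\mu, & G_2&=i\kappa\rho+2i\kappa q\mu-2i\lambda r\!\int_x^\infty\!\mu-\kappa\lambda\mu m .
\end{aligned} \tag{8}
$$

Let $M=\int r\,dy=2\eta$ and $w=M^{-1}\int y^2r\,dy=\pi^2/(12\eta^2)$. Then

$$
\begin{gathered}
\langle r\rangle=M,\qquad \langle r'\rangle=\langle qr\rangle=0,\qquad \langle rm\rangle=M^2/2,\qquad \langle r^2\rangle=M^3/6,\\
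\langle m\rangle=Mx,\qquad \langle m_1\rangle=M(x^2+w)/2 .
\end{gathered} \tag{9}
$$

The operator $\mathcal D=D^2-2pD$ maps a product $X(x)Y(y)$ to $(X''-2pX')Y+2(X'-pX)Y'+XY''$. With $h=\rho''-2p\rho'=8\rho-10\rho^2$, it follows that

$$
\begin{gathered}
\langle\mathcal Dr\rangle=\langle\mathcal Dr'\rangle=0,\qquad \langle\mathcal Dm\rangle=-2Mp,\qquad \langle\mathcal Dm_2\rangle=-M^3p/3,\\
\langle\mathcal D(pr)\rangle=-4Mp\rho,\qquad \langle\mathcal D(pm)\rangle=M(4\rho-2-4xp\rho),\\
\langle\mathcal D(\rho m)\rangle=M(xh-6p\rho),\qquad \langle\mathcal D(\rho m_1)\rangle=M\left[\tfrac12(x^2+w)h-6xp\rho+\rho\right].
\end{gathered} \tag{10}
$$

The third order of Eq. (6) is

$$
\partial_yF_3=i\left[\mathcal DF_2+\kappa^2r^2+4g\rho(2pm-r)\right]-2g\kappa r(\rho+2q\mu)+O(\lambda^2). \tag{11}
$$

The term after the square bracket comes from $\mathrm{Re}\,G_2$, that is, from the distortion of soliton 2. Equations (8)–(11) yield

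$$
\begin{aligned}
F_1^+/M&=ig-\lambda/2,\\
F_2^+/M&=2gp+i\lambda\left[(g+1)p-2x\rho-g\right]+\tfrac12\lambda^2(1-p),\\
F_3^+/M&=i\left(\nu\rho-4g-g^2M^2/6\right)+\lambda V+O(\lambda^2),
\end{aligned} \tag{12}
$$

where

$$V=(4g-8)xp\rho+(x^2+w)h-(3g+2)\rho-2gp+2g+2+gM^2/6 .$$

We need the fourth order only for $\lambda=0$. In this case $F_1$, $G_1$, $F_3$, and $G_3$ are purely imaginary, and Eq. (11) integrates to

$$
F_3=i\left[-gr'+(\nu p+2g^2)r+(\nu\rho-4g)m-g^2m_2\right]. \tag{13}
$$

The exponentials in Eq. (6) then make no contribution in fourth order, so $\partial_yF_4=i(\mathcal DF_3+2DF_1DF_2)$. Using $DF_1=igr$ and $DF_2=g(2\rho m+2pr-r')$, we find

$$
F_4^+=\nu M(10p\rho-xh)-(8gM+g^2M^3)p-2g^2M^2\rho . \tag{14}
$$

Next, we separate out the phase and position shifts by means of $\ln[Q(x-\Delta)/Q(x)]=p\Delta-\rho\Delta^2/2+O(\Delta^3)$. The omitted terms are of orders $\lambda^2\delta^3$, $\lambda\delta^4$, and $\delta^5$. They are all $O(R)$, where

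$$R=\beta^{-3}(\epsilon_3+1/\beta)^2 .$$

For $N\ge4$, the outgoing field is therefore

$$
u_1^+(x+\Delta,0)=e^{i\alpha}A\,Q(x)\left[1+f(x)\right]+O(R), \tag{15}
$$

with

$$
\frac fM=i\lambda\delta^2\left[(g+1)p-2x\rho\right]+\frac{\lambda^2\delta^2}2(1-p)+\lambda\delta^3V+i\nu\delta^3\rho+\nu\delta^4(10p\rho-xh) \tag{16}
$$

and

$$
A=e^{-2\epsilon_3\eta/\beta},\quad
\alpha=\frac{g\eta}\beta\Big(1-\frac{2\epsilon_3}\beta-\frac{6+g\eta^2}{6\beta^2}\Big),\quad
\Delta=\frac{g\eta}{\beta^2}\Big(1-\frac{2+g\eta^2}{2\beta^2}\Big). \tag{17}
$$

By Eq. (5), the unperturbed NLS equation with the initial condition (15) gives the entire post-collision field of pulse 1, including its tails. The error is $O(R)$ for $\delta^{1/2}\le z\le Z$.

### C. Radiation spectrum, soliton parameters, and radiated energy

We separate the soliton from the radiation by the Zakharov-Shabat problem [1]

$$
\varphi_1'=-e^{-isx}u^*\varphi_2,\qquad \varphi_2'=e^{isx}u\,\varphi_1 . \tag{18}
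$$

The solution that tends to $(1,0)$ as $x\to-\infty$ tends to $(a^*(s),b(s))$ as $x\to+\infty$. A zero of $a$ at $s=\beta_1+i\eta_1$ in the upper half-plane represents a soliton with frequency $\beta_1$ and amplitude $\eta_1$. The function $b(s)$ is the spectral amplitude of the radiation with frequency $s$. In the linear approximation, it is related to the expansion coefficient used in Ref. [7] by $a_s=b^*(s+i)/(s-i)$.

Let $\omega=s^2+1$ and $S(s)=\pi\operatorname{sech}(\pi s/2)$. For $u=AQ$, one has exactly $b=S\sin(\pi A)/\pi$ [18]. In Eq. (15), $A-1=O(\lambda\delta)$ and $f=O(\lambda\delta^2+\delta^3)$. Terms of order $(A-1)f$ and $f^2$ are thus $O(R)$, and at $z=0$ the spectrum of $u_1^+$ is

$$
b\,e^{-i(\alpha+s\Delta)}=\frac{\sin\pi A}\pi S+L[f]+O(R). \tag{19}
$$

Here $L[f]$ is the first variation of $b$ at $u=Q$ in the direction $Qf$. Inserting the values of $L$ from Eqs. (A4) and (A5), we obtain

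$$
\begin{aligned}
b\,e^{-i(\alpha+s\Delta)}={}&\frac{\lambda M\delta}2\Big\{S-\delta\Big[\omega S'+2\Big(1+\frac g3\Big)sS+\lambda\Big(1+\frac M4\Big)S\Big]\\
&+\delta^2\Big[\frac{\omega^2}2S''+2\Big(1+\frac g3\Big)s\omega S'+\frac g3(s^2-7-M^2)S-\frac w2\omega^2S\Big]\Big\}\\
&+\frac{i\nu M\delta^3}4\,\omega\,(S-\delta\omega S')+O(R).
\end{aligned} \tag{20}
$$

The terms with $S'$ and $S''$ are those generated by Taylor expansion of $S(s-\delta\omega)$. For $|s|\le\beta$, we have $\delta\omega\le|s|/2+\delta$. The Taylor remainders then decay exponentially in $s$ and contribute $O(R)$ uniformly.

The unperturbed NLS equation conserves $a$ and $e^{is^2z}b$. Appendix B shows that, for the exact solution $u_1$, these quantities stay within $O(\beta^{-8})$ of their values for $u_1^+$ with $N=7$, up to distances of order $\beta$. We thus arrive at the main result.

*There is a constant $c>0$ such that, uniformly for $(2\beta)^{-1/2}\le z\le c\beta$ and $|s|\le\beta$, the radiation spectrum of $\psi_1$ is*

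$$
\boxed{\begin{aligned}
b(s,z)={}&\frac{\pi\eta\,e^{i(\alpha+s\Delta-s^2z)}}{\cosh\left[\frac\pi2\left(s-\frac{s^2+1}{2\beta}\right)\right]}\left[\frac{2\epsilon_3}\beta P(s)-\frac{ig(g-2)(s^2+1)}{8\beta^3}\right]+O(R),\\[4pt]
P(s)={}&1-\frac{(g+3)s}{3\beta}-\frac{(2+\eta)\epsilon_3}\beta+\frac{g(s^2-7-4\eta^2)}{12\beta^2}-\frac{\pi^2(s^2+1)^2}{96\eta^2\beta^2}.
\end{aligned}} \tag{21}
$$

*For $|s|>\beta$, $b=O(R)$.*

The same reasoning gives the soliton parameters over the same range of distances. The field $AQ$ contains a soliton with amplitude $2A-1$ and zero frequency [18]. Adding the first variations (A3), we find

$$
\begin{aligned}
\Delta\eta_1&=-\frac{4\epsilon_3\eta}\beta\left[1-\frac{(2+\eta)\epsilon_3}\beta-\frac{g(1+\eta^2)}{3\beta^2}\right]+O(R),\\
\Delta\beta_1&=-\frac{4g\epsilon_3\eta}{3\beta^2}+O(R).
\end{aligned} \tag{22}
$$

The radiated energy follows from the trace formula [1,2]

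$$E_{\rm rad}=\int|u_1|^2dx-2\eta_1=-\frac1{2\pi}\int\ln(1-|b|^2)\,ds .$$

The first expression shows that $E_{\rm rad}$ differs by $O(\beta^{-8})$ from its value for $u_1^+$ (Appendix B). We evaluate the second expression with Eq. (20), whose remainder is also $O(R)$ in $L^2(ds)$ (Appendix A).

The leading loss term is real, the leading Kerr term is imaginary, and both are even in $s$. The terms of orders $\lambda\delta^2$ and $\delta^4$ are odd, so their products with the leading terms integrate to zero. Since $\int S^2ds=4\pi$ and $\int\omega^2S^2ds=128\pi/15$, we obtain

$$
E_{\rm rad}=\frac{8\epsilon_3^2\eta^2}{\beta^2}+\frac{g^2(g-2)^2\eta^2}{15\beta^6}
+O\left[\Big(\frac{\epsilon_3}\beta+\frac1{\beta^3}\Big)^2\Big(\frac{\epsilon_3}\beta+\frac1{\beta^2}\Big)\right]. \tag{23}
$$

In particular, for each $g$ other than the integrable values $0$ and $2$, every sufficiently fast lossless collision emits radiation. The corresponding amplitude shift is $\Delta\eta_1=-g^2(g-2)^2\eta^2/(30\beta^6)+O(\beta^{-8})$.

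### D. The equivalent single-pulse problem for general pulses

Equations (4) and (5) replace the collision by a jump of the field at $z=0$. They do not require a stationary incoming pulse. We can therefore treat arbitrary pulse shapes and $\epsilon_s>0$, a case that was excluded in Ref. [7].

In this subsection, $\rho$, $r$, $p$, $q$, and their $z$ derivatives are taken at $z=0$. The quantities $M$, $m$, and $\mu$ are defined by the same integrals as before. Let $J=\mathrm{Im}(u_2^{-*}\partial_yu_2^-)$. We choose the position and carrier frequency of pulse 2 such that $\int yr\,dy=\int J\,dy=0$.

The first order is unchanged. In second order, $2\rho$ is replaced by $\gamma\rho$, and $\partial_yF_2$ acquires the term $\kappa(y-x)\partial_zr$, where $\partial_zr=-2J'-2\epsilon_sr^2$. Hence

$$
F_2^+=-M(2i\kappa p+i\gamma\lambda x\rho+\kappa\lambda\mu)-2\kappa\epsilon_s\int(y-x)r^2dy . \tag{24}
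$$

In third order, we set $\epsilon_3=\epsilon_s=0$. Then

$$F_2=-gr+2gpm+2ig\Big[\int_{-\infty}^yJ-(y-x)J\Big],\qquad \mathrm{Re}\,G_2=-g\rho+g\mu r'/r,$$

and

$$
\partial_yF_3=i\left[\mathcal DF_2-g^2r^2+4\rho\,\mathrm{Re}F_2+2gr\,\mathrm{Re}\,G_2\right]+2g(y-x)r\,\partial_zp+\frac{ig}2(y-x)^2\partial_z^2r . \tag{25}
$$

The terms containing $J$ integrate to zero. With $\partial_zp=i(p''-2pp'-2\rho')$, the $x$-dependent contributions to $F_3^+/i$ are

$$
\begin{aligned}
\langle\mathcal DF_2\rangle&=2gM\left[x(p''-2pp')+2(p'-p^2)\right],\\
\langle4\rho\,\mathrm{Re}F_2+2gr\,\mathrm{Re}\,G_2\rangle&=-4gM(\rho+x\rho')-2g^2M\rho,\\
-i\langle2g(y-x)r\,\partial_zp\rangle&=-2gMx(p''-2pp'-2\rho').
\end{aligned}
$$

The terms with an explicit factor $x$ cancel. The remaining terms of Eq. (25) contribute the real constant $\theta=\int(\tfrac g2y^2\partial_z^2r-g^2r^2)\,dy$, because $\int r\,dy$ is conserved and $\int yr\,dy$ is linear in $z$.

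Writing $u=u_1^-(x,0)$ and using $u''=(p^2-p')u$, we arrive at

$$
\begin{aligned}
u_1^+(x,0)=e^{\kappa M\delta+i\theta\delta^3}\Big\{&u+\delta^2F_2^+u-4gM\delta^3\mathcal N(u)+i\nu M\delta^3|u|^2u\Big\}\\
&+O\left[\delta^4+(\epsilon_3+\epsilon_s)\delta^3\right].
\end{aligned} \tag{26}
$$

The derivation divides by the incoming profiles, but the result does not, since $pu=-u'$. The coefficients $u_{1n}^+$ depend continuously on the profiles, and complex profiles without zeros are dense. Equation (26) therefore holds for all Schwartz profiles.

In the absence of loss, the $\delta^2$ term is a translation in $t$ and the term with $\mathcal N(u)$ is a translation in $z$. Both are symmetries of the NLS equation. The only inelastic effect through third order is then an impulse of self-phase modulation, with phase $g(2-g)M|u|^2/(4\beta^3)$. It depends on pulse 2 only through its energy $M$.

## III. COMPARISON WITH EARLIER RESULTS

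### A. Analytic results

For $g=2$ and $\epsilon_3=0$, Eq. (16) gives $f=0$, as required for the Manakov system [11]. The exact shifts in this case are

$$
\alpha=\arctan\frac{1+\eta}\beta-\arctan\frac{1-\eta}\beta,\qquad \Delta=\frac12\ln\frac{\beta^2+(1+\eta)^2}{\beta^2+(1-\eta)^2}.
$$

Their expansions through order $1/\beta^4$ coincide with Eq. (17).

The leading term of Eq. (21), $2\epsilon_3\eta S/\beta$, is the basic result of Ref. [7]. In our notation and apart from the phase factor, the improved result of that work is

$$
b=\frac{2\epsilon_3\eta}\beta\Big(1-\frac s\beta\Big)\frac\xi{\sinh\xi}\,S(s-\delta\omega),\qquad \xi=\frac{\pi\omega}{4\eta\beta}. \tag{27}
$$

This agrees through order $\epsilon_3/\beta^3$ with the part of Eq. (21) that is linear in $\epsilon_3$ at $g=0$. However, Eq. (27) was applied at $g=4$, where the factor $1-s/\beta$ should read $1-7s/(3\beta)$. It is thus incomplete already in order $\epsilon_3/\beta^2$, and it lacks the Kerr term.

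Reference [7] also used simplified models in which soliton 2 enters the Kerr term as an undistorted potential. Freezing soliton 2 amounts to setting $G=0$ in Eq. (6). This removes the distortion term in Eq. (11) and replaces $\nu=4g-2g^2$ by $4g$ in Eqs. (12) and (14). For $g=4$, the two values are $-16$ and $+16$.

The frozen model therefore emits Kerr-induced radiation with the correct magnitude and the wrong sign. The loss and Kerr terms in Eq. (21) are in quadrature, so the sign does not affect $|b|$. This coincidence at $g=4$ explains why the distortion appeared unimportant in comparisons of $|\psi_1|$.

Finally, Ref. [7] used the frequency shift $-20\epsilon_3\eta/(3\beta^2)$, quoted from Ref. [6]. For the model (1) with $g=4$ and $\epsilon_s=0$, Eq. (22) gives the coefficient $16/3$ in place of $20/3$.

### B. Published simulations

We performed no simulations. The following consistency checks use numbers printed in the arXiv version of Ref. [7] for $g=4$, $\epsilon_3=0.02$, and $\eta=1$. They are not part of the proofs.

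*Dependence on $\beta$.* The reported bounds on the deviation of the simulation from the basic theory for $|t|>6$ are:

| Distance after the collision | $\beta=10$ | $\beta=20$ | Ratio |
|---|---|---|---|
| 2 | $3.81\times10^{-4}$ | $4.77\times10^{-5}$ | 8.0 |
| 10 | $1.20\times10^{-4}$ | $1.59\times10^{-5}$ | 7.5 |

The ratios agree with the $1/\beta^3$ law. The leading Kerr term exceeds the leading loss term when $s^2+1>2\epsilon_3\beta^2$. This means $|s|>1.7$ for $\beta=10$, but $|s|>3.9$ for $\beta=20$, where the spectrum is already very small.

*Size and asymmetry of the tails.* Far from the soliton, the stationary-phase approximation gives $|\psi_1|\simeq|b(-t/2z)|/(4\pi z)^{1/2}$. The shifted argument of the hyperbolic cosine in Eq. (21) enhances the Kerr term at $t<0$, which is where the larger deviations were observed.

For $\beta=10$ and $z=5$, the deviation from the basic theory was reported to cross $1.0\times10^{-4}$ at $t=-16.08$ and $t=-30.19$. Equation (21) gives $1.0\times10^{-4}$ and $1.3\times10^{-4}$ at these points, with no adjustable parameter. The second point has $s/\beta\simeq0.3$, so higher orders are expected to matter there.

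*Sign of the Kerr term.* At $z=2$ and $|t|>6$, the reported bounds on the difference between the frozen and full models are $8.95\times10^{-4}$ for $\beta=10$ and $1.03\times10^{-4}$ for $\beta=20$. These are about twice the entries in the first row of the table. Where radiation interferes with the soliton's tail, reversing the Kerr term should indeed produce twice the error of omitting it.

## IV. CONCLUSIONS

We calculated the radiation spectrum in a fast two-soliton collision with cubic loss and arbitrary cross-phase modulation. The result is complete through the fourth combined order in $\epsilon_3$ and $1/\beta$, compared with the second combined order in Ref. [7], and it comes with an error bound. The Kerr-induced radiation has amplitude proportional to $g(g-2)/\beta^3$ and carries the energy $g^2(g-2)^2\eta^2/(15\beta^6)$. Its source is an impulse of self-phase modulation whose form is independent of the pulse shapes.

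The bounds hold for sufficiently large $\beta$, with constants that we did not evaluate. They extend to distances of order $\beta$ for the spectrum and to any fixed distance for the field. We make no claim about the limit $z\to\infty$ at fixed $\beta$.

The results concern the coupled model (1). With $g=4$, this model is often obtained from a single NLS equation by dropping the four-wave-mixing terms. Lossless collisions in the single equation are elastic, so Eq. (21) also shows that this reduction fails to describe the radiation in order $1/\beta^3$.

## APPENDIX A: THE SCATTERING DATA NEAR THE FUNDAMENTAL NLS SOLITON

For real $s$, the coefficient matrix of Eq. (18) is anti-Hermitian, so its propagator is unitary. Duhamel's formula gives

$$
|a[u]-a[v]|,\ \ |b[u]-b[v]|\ \le\ \|u-v\|_{L^1}. \tag{A1}
$$

The $n$th term of the iteration series for Eq. (18) is bounded by $\|u\|_{L^1}^n/n!$. Hence $a$ and $b$ are smooth functions of $u\in L^1$, with derivatives bounded on bounded sets, uniformly in $s$. For $a$, this holds throughout $\mathrm{Im}\,s\ge0$.

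Translating $u$ by $\Delta$ multiplies $b$ by $e^{is\Delta}$. Thus $-isb$ is the first variation of $b$ in the direction $u'$, and $sb$ has the same smoothness when $u$ and $u'$ are both in $L^1$. The remainders in Eqs. (19) and (20) therefore carry a factor $(1+|s|)^{-1}$ and are $O(R)$ in $L^2(ds)$.

For $u=Q$, the solution of Eq. (18) is $(s+ip,\,-ie^{isx}Q)/(s-i)$, so $a=(s-i)/(s+i)$ and $b=0$. Variation of constants gives the standard first variation [12,19]

$$
L[f]=\frac1\omega\int e^{isx}Q\left[(s+ip)^2f-\rho f^*\right]dx, \tag{A2}
$$

which is linear over the real numbers.

By Eq. (A1) and Rouché's theorem, $a$ has exactly one zero in the upper half-plane when $u$ is close to $Q$ in $L^1$. The zero depends smoothly on $u$, and its first variations are [12,19]

$$
d\eta_1=\int\rho\,\mathrm{Re}f\,dx,\qquad d\beta_1=-\int p\rho\,\mathrm{Im}f\,dx . \tag{A3}
$$

To obtain Eq. (22), we use $\int\rho=2$, $\int\rho^2=\int x^2\rho h=4/3$, $\int xp\rho^2=1/3$, and $\int\rho h=0$. These give $\int\rho V=g(4+M^2)/3$.

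We now evaluate $L$. The transforms $S_n=\int e^{isx}Q^ndx$ satisfy

$$S_1=S,\qquad S_{n+2}=\frac{s^2+n^2}{n(n+1)}S_n,\qquad \int e^{isx}pQ^ndx=\frac{is}nS_n .$$

It follows that

$$
\begin{gathered}
L[1]=-S,\qquad L[p]=0,\qquad L[ip]=-\frac{sS}3,\qquad L[\rho]=\frac{(s^2-3)S}6,\\
L[i\rho]=\frac{i\omega S}4,\qquad L[p\rho]=\frac{is\omega S}{12},\qquad L[h]=-\frac{\omega^2S}4 .
\end{gathered} \tag{A4}
$$

For the terms containing $x$, we define $T[f]=\int e^{isx}(s+ip)Qf\,dx$. Differentiation with respect to $s$ gives

$$\omega L[xf]=-i(\omega L[f])'+2iT[f],\qquad T[xf]=-iT[f]'+i\int e^{isx}Qf\,dx .$$

The required values are $T[\rho]=s\omega S/3$, $T[p\rho]=i\omega^2S/8$, $T[h]=-s\omega^2S/3$, and $T[xh]=i(s\omega^2S)'/3+i\omega(3-5s^2)S/12$. Therefore,

$$
\begin{aligned}
L[ix\rho]&=\frac{sS}3+\frac{\omega S'}4, & L[xp\rho]&=\frac{(s^2-1)S}6+\frac{s\omega S'}{12},\\
L[xh]&=\frac{5is\omega S}6+\frac{i\omega^2S'}4, & L[x^2h]&=\frac{(5s^2-1)S}3+\frac{5s\omega S'}3+\frac{\omega^2S''}4 .
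\end{aligned} \tag{A5}
$$

## APPENDIX B: PROOFS OF THE ERROR BOUNDS

### 1. Proof of Eq. (5)

*Stability.* For $k\ge1$, we have $\|vu\|_{(k)}\le C\|v\|_{H^k}\|u\|_{(k)}$, and the $H^k$ norm is invariant under translations. The nonlinear terms of Eq. (3) are therefore Lipschitz on bounded sets in $\|\cdot\|_{(k)}$, uniformly in $\delta$ and $z$. The operator $\exp(iz\partial_x^2)$ is bounded in this norm for $|z|\le2Z$.

Suppose that a bounded approximate solution on a subinterval of $[-Z,Z]$ has residual and initial error at most $\varepsilon\ll1$. By Gronwall's inequality, the exact solution exists on that subinterval and stays within $C\varepsilon$ of the approximate one. The same holds for the single-pulse equation.

*Construction of the series.* Substituting $u_j=\sum\delta^nu_{jn}(\cdot,\tau)$ into Eq. (3) gives $u_{j0}=u_j^-(\cdot,0)$ and

$$
\partial_\tau u_{j,n+1}=[\mathcal N(u_j)]_n+\kappa[W_j]_n, \tag{B1}
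$$

where $[\cdot]_n$ is the coefficient of $\delta^n$. The functions $P_{jn}^-=\tau^n\partial_z^nu_j^-(\cdot,0)/n!$ satisfy this recursion without the last term. We fix the integration constants by requiring $u_{jn}-P_{jn}^-\to0$ as $\tau\to-\infty$.

Call a function negligible if all of its norms $\|\cdot\|_{(k)}$ decay faster than every power of $|\tau|$. We claim that $u_{jn}-P_{jn}^\pm$ is negligible as $\tau\to\pm\infty$, where $P_{jn}^+$ is a polynomial in $\tau$ of degree at most $n$ with Schwartz coefficients.

This is clear for $n=0$. Assume it through order $n$. Each term of $[W_j]_n$ is a product of Schwartz functions whose norms grow at most polynomially and whose centers are a distance $|\tau|$ apart. It is therefore negligible. The term $[\mathcal N(u_j)]_n$ differs by a negligible function from the same expression formed with the $P^\pm$, which has degree at most $n$. Integration of Eq. (B1) proves the claim for $n+1$.

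The argument also shows that the $P_{jn}^+$ satisfy the uncoupled recursion. We define $u_{jn}^+=P_{jn}^+(\cdot,0)$. By construction, these functions are polynomial in $g$, $\epsilon_3$, and $\epsilon_s$, and continuous in the profiles $u_j^-(\cdot,0)$.

*The three stages.* Let $K=2N+2$, and first define $u_j^+$ by Eq. (4) with $K$ in place of $N$.

1. For $-z_0\le z\le-\delta^{1/2}$, the pulses are at least $\delta^{-1/2}$ apart. The pair $(u_1^-,u_2^-)$ solves Eq. (3) with a residual smaller than every power of $\delta$.

2. For $|z|\le\delta^{1/2}$, we use the sum $\sum_{n\le K}\delta^nu_{jn}$, which is bounded there. Its residual is a finite sum of terms of size $O[\delta^n(1+|\tau|)^n]$ with $n\ge K$, and is thus $O(\delta^{K/2})$. By the claim and Taylor's theorem, the sum matches $u_j^-$ at $z=-\delta^{1/2}$ to the same accuracy.

3. On $0\le z\le\delta^{1/2}$, the sum $\sum_{n\le K}\delta^nP_{jn}^+$ solves the single-pulse equation with residual $O(\delta^{K/2})$, and it equals $u_j^+$ at $z=0$. Hence $u_j^+$ matches the sum of stage 2 at $z=\delta^{1/2}$ to within $O(\delta^{K/2})$. On $[0,Z]$, $u_j^+$ stays within $O(\delta)$ of $u_j^-$ in each norm. For $z\ge\delta^{1/2}$, the pair $(u_1^+,u_2^+)$ therefore solves Eq. (3) with a residual smaller than every power of $\delta$.

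Applying stability in each stage gives $u_j-u_j^+=O(\delta^{N+1})$ for $\delta^{1/2}\le z\le Z$. Removing the terms with $n>N$ from the initial data changes $u_j^+$ by $O(\delta^{N+1})$. This proves Eq. (5).

### 2. Extension to distances of order $\beta$

Let $\epsilon_s=0$ and $k\ge2$, and let $\|\cdot\|$ denote the $L^2$ norm. By Eq. (5), $\|u_j(\cdot,1)\|_{(k)}$ is bounded uniformly in $\beta$. Suppose that $\|u_j\|_{H^k}\le\Lambda$ on $[1,z_1]$. The constants below depend on $\Lambda$, but not on $z_1$ or $\beta$.

*Spreading of the pulses.* Since $\mathrm{Re}\,\kappa\le0$, integration by parts gives

$$\frac d{dz}\|x^ku_j\|^2\le4k\|x^ku_j\|\,\|x^{k-1}u_j'\| .$$

We use the standard interpolation inequality $\|x^a\partial_x^du\|\le C\|x^ku\|^{a/k}\|u\|_{H^k}^{1-a/k}$ for $a+d\le k$. It shows that $\|x^ku_j\|^{1/k}$ grows at most linearly, and hence

$$
\|x^a\partial_x^du_j\|\le Cz^a,\qquad a+d\le k. \tag{B2}
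$$

*Size of the interaction.* We have $1\le(\delta/z)(|x|+|y|)$. Inserting the $k$th power of this inequality into $W_j$, and using Eq. (B2) and the Cauchy-Schwarz inequality, we obtain

$$
\|W_j\|_{L^1}\le C\delta^k. \tag{B3}
$$

Next, expand the derivatives of $W_1$ of order at most $k$ by the Leibniz rule. Every term except $|u_2|^2\partial_x^ku_1$ contains a factor from each pulse with fewer than $k$ derivatives. We insert the inequality once and attach the weight $|x|$ or $|y|$ to the corresponding factor.

At most one of the three factors then has $a+d=k$. We estimate it in $L^2$ and the other two in $H^1\subset L^\infty$. By Eq. (B2), each such term is $O(\delta)$ in $L^2$. The same argument applies to $W_2$.

*Control of the $H^k$ norm.* The NLS equation has conserved quantities $I_0=\|u\|^2$, $I_1=\|u'\|^2-\int|u|^4$, and $I_n=\|\partial_x^nu\|^2+\Pi_n(u)$ for $n\ge2$, where $\Pi_n$ is a continuous polynomial functional on $H^{n-1}$ [1,2]. By the Gagliardo-Nirenberg inequality and induction, upper bounds on $I_0,\dots,I_k$ bound $\|u\|_{H^k}$.

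Only the term $\kappa W_j$ changes $I_n(u_j)$. The exceptional Leibniz term contributes $-\lambda\int|u_2|^2|\partial_x^ku_1|^2dx\le0$ to $dI_k(u_1)/dz$, and likewise for pulse 2. All other contributions are $O(\delta)$. Therefore, $dI_n/dz\le C\delta$ for $n\le k$.

Choose $\Lambda$ to be twice the $H^k$ bound implied by $I_n\le I_n|_{z=1}+1$ for $n\le k$. Then choose $c$ such that $Cc\le1$. For $z_1\le c\beta$, the assumed bound $\Lambda$ improves to $\Lambda/2$. By continuity, the solution exists and Eq. (B3) holds on all of $[1,c\beta]$.

*Drift of the scattering data.* The unperturbed flow conserves $a$, $e^{is^2z}b$, and $\|u_1\|^2$. By Eqs. (A1) and (B3), their $z$ derivatives under Eq. (3) are $O(\delta^k)$, uniformly in real $s$. Their total changes on $[1,c\beta]$ are thus $O(\delta^{k-1})$. The maximum principle and Rouché's theorem give the same bound for the zero of $a$.

On $[\delta^{1/2},1]$, Eqs. (5) and (A1) show that all these quantities are within $O(\delta^{N+1})$ of their values for $u_1^+$. Taking $N=7$ and $k=9$ gives the $O(\beta^{-8})$ bound used in Sec. II C.
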